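\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\crit}{\mathrm{crit}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{div}

\title{The Fricke involution and the critical subgroup of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen showed that the critical subgroup of an elliptic curve of analytic rank at least two is torsion when a critical polynomial factors in one of two ways, and deduced that it is torsion for each rank two curve of conductor below 1000. That proof rests on the Gross--Zagier formula and on an explicit canonical divisor of $X_0(N)$. We give a simpler proof: in even analytic rank the Fricke involution negates traces, so a Galois orbit that it preserves has torsion trace. Without either of the two ingredients, we obtain the first criterion in full and, from Chen's table, the result on rank two curves. The Gross--Zagier formula enters only in the remaining cases of the second criterion, which take one paragraph.
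\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Fix an optimal elliptic curve $E/\bQ$ of conductor $N$, with newform $f$ and analytic rank $r_{\an}(E)=\ord_{s=1}L(E,s)$. Let $\varphi\colon X_0(N)\to E$ be its modular parametrization, with $\varphi([\infty])=0$. An invariant differential $\omega_E$ on $E/\bQ$ pulls back to a nonzero multiple $\omega$ of $f(z)\,dz$. Write $\Div(\omega)=\sum n_x\,x$. The points with $n_x>0$ are the \emph{critical points}, and they are permuted by $G=\Gal(\overline{\bQ}/\bQ)$.

\begin{definition}[Mazur and Swinnerton-Dyer \cite{MSD}]
For $P\in E(\overline{\bQ})$, let $\tr(P)$ be the sum of the distinct conjugates of $P$. The points $\tr(\varphi(x))$, with $x$ critical, generate the \emph{critical subgroup} $E_{\crit}(\bQ)$ of $E(\bQ)$.
\end{definition}

One would like to know whether this construction ever gives a point of infinite order when $r_{\an}(E)\ge2$. Delaunay \cite{Delaunay} studied critical points numerically. Chen \cite{Chen} computed them exactly, through the polynomials below; a more recent algorithm is due to Wang \cite{Wang}.

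\begin{definition}[Chen \cite{Chen}]\label{def:poly}
Let $h\in\bQ(X_0(N))$ be non-constant and finite at the non-cuspidal critical points (see Remark~\ref{rem:poles}); examples are the $j$-invariant and $\eta$-products. The \emph{critical $h$-polynomial} is
\[
F_{E,h}(T)=\prod_{x:\ h(x)\ne\infty}(T-h(x))^{n_x}\in\bQ[T].
\]
\end{definition}

We write $H_D$ for the Hilbert class polynomial of discriminant $D<0$, which is irreducible over $\bQ$. A \emph{CM point} is a point $x$ such that $H_D(j(x))=0$ for some $D$; its \emph{CM field} is $\bQ(\sqrt D)$.

\subsection{Main results}
We give a new proof of the following two results of \cite{Chen}.

\begin{theorem}\label{thm:main}
Let $r_{\an}(E)\ge2$. Then $E_{\crit}(\bQ)$ has rank zero in each of the following cases.
\begin{enumerate}
\item Some critical polynomial $F_{E,h}$ is irreducible over $\bQ$.
\item $F_{E,j}=F_0\prod_{k=1}^mH_{D_k}^{s_k}$, where $F_0$ is irreducible over $\bQ$, the $s_k$ are positive integers, and the fields $\bQ(\sqrt{D_k})$ are pairwise distinct.
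\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $E$ has rank two and $N<1000$, then $E_{\crit}(\bQ)$ is torsion.
\end{corollary}

Chen expresses $\sum n_x\varphi(x)$ in terms of elliptic points, using a formula for $\Div(dj)$, and then applies the Gross--Zagier formula to the elliptic points and to the critical CM points. We show instead that each non-cuspidal critical point is conjugate to its image under the Fricke involution, so that its trace cancels against itself. This proves (1) with no restriction on parity, proves (2) when $r_{\an}(E)$ is even and $F_0$ is not itself a class polynomial, and covers every curve in Corollary~\ref{cor:main}. It involves no heights and no canonical divisor.

Two things are not removed. In the remaining cases of (2) we still use the Gross--Zagier formula, in a shortened form of Chen's argument; Remark~\ref{rem:odd} explains why it is to be expected in odd rank. Also, Corollary~\ref{cor:main} takes as data the factorizations computed in \cite{Chen}, which we have not recomputed. The proof of Theorem~\ref{thm:main} quotes no result of \cite{Chen}.

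The cancellation we use is classical for Heegner points (see Gross \cite{Gross}), and Geng \cite{Geng} uses Atkin--Lehner signs in a similar way for CM points on Shimura curves. The point here is that it applies equally to the critical points without CM.

Section~\ref{sec:fricke} contains three lemmas on the Fricke involution. Theorem~\ref{thm:main} is proved in Section~\ref{sec:crit}, and Corollary~\ref{cor:main} in Section~\ref{sec:data}.

\section{The Fricke involution}\label{sec:fricke}

For $x\in X_0(N)(\overline{\bQ})$, consider the average
\[
t(x)=\frac1{|Gx|}\sum_{y\in Gx}\varphi(y)\in E(\bQ)\otimes\bQ .
\]
It is a positive rational multiple of $\tr(\varphi(x))$. By the Manin--Drinfeld theorem \cite{Manin,Drinfeld}, $\varphi$ sends cusps to torsion points, so $t$ vanishes at the cusps. Let $S$ be the set of non-cuspidal critical points. Then \emph{$E_{\crit}(\bQ)$ has rank zero if and only if $t$ vanishes on $S$.}

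The Fricke involution $w\colon[z]\mapsto[-1/(Nz)]$ is defined over $\bQ$ and permutes the cusps. It replaces an elliptic curve by an isogenous one, so it preserves CM points and their CM fields. It acts on $\omega$ by minus the sign of the functional equation:
\begin{equation}\label{eq:sign}
w^*\omega=-(-1)^{r_{\an}(E)}\,\omega .
\end{equation}
In particular $wS=S$.

\begin{lemma}\label{lem:even}
If $r_{\an}(E)$ is even and $wx\in Gx$, then $t(x)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sign}, the morphism $\varphi+\varphi\circ w$ pulls $\omega_E$ back to zero. It is therefore constant, and its value at a cusp is torsion. Averaging over $Gx$ gives $t(x)+t(wx)=0$. But $t(wx)=t(x)$ by hypothesis.
\end{proof}

The next lemma will exclude odd rank in case (1). Its first step is the simplest instance of the argument by which Mazur and Swinnerton-Dyer \cite{MSD} bound $r_{\an}(E)$ by the number of critical points on the imaginary axis.

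\begin{lemma}\label{lem:odd}
If $r_{\an}(E)$ is odd and at least $3$, then $S$ contains two points that are not conjugate.
\end{lemma}

\begin{proof}
By \eqref{eq:sign}, the real function $g(u)=f(iu/\sqrt N)$ satisfies $g(1/u)=-u^2g(u)$ for $u>0$. Hence $g(1)=0$ and
\[
\Bigl(\frac{\sqrt N}{2\pi}\Bigr)^{s}\Gamma(s)L(E,s)=\int_0^\infty g(u)u^{s-1}\,du=\int_1^\infty g(u)(u^{s-1}-u^{1-s})\,du .
\]
Differentiating at $s=1$ gives $\int_1^\infty g(u)\log u\,du=0$, so $g(v)=0$ for some $v>1$.

The only nontrivial element of $\mathrm{PSL}_2(\bZ)$ that takes some point of the positive imaginary axis to a point of that axis is $z\mapsto-1/z$, which does not come from $\Gamma_0(N)$. So the points $x_u=[iu/\sqrt N]$ are distinct and not elliptic. Thus $x_1$ and $x_v$ lie in $S$, and $wx_1=x_1$ while $wx_v=x_{1/v}\ne x_v$. As $w$ commutes with $G$, these two points are not conjugate.
\end{proof}

The last lemma is well known when the kernel of the isogeny is cut out by an invertible ideal \cite{Gross}. The proof below does not need that assumption.

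\begin{lemma}\label{lem:cm}
If $j(x)$ and $j(wx)$ are roots of the same $H_D$, then $wx\in Gx$.
\end{lemma}

\begin{proof}
Represent $x$ by a pair of lattices $L\subset L'$ in $\bC$, up to homothety, with $L'/L$ cyclic of order $N$. Then $wx=(L',N^{-1}L)$, and the complex conjugate of $x$ is $\bar x=(\overline L,\overline{L'})$. By hypothesis we may take $L$ and $L'$ to be proper, hence invertible, fractional ideals of the order $\cO$ of discriminant $D$. If $n\in\bQ$ is the norm of $L$, then \cite[\S7]{Cox}
\[
L\overline L=n\cO,\qquad L'\overline{L'}=(n/N)\cO .
\]
By the main theorem of complex multiplication \cite[Theorem 5.4]{Shimura}, multiplying both lattices of a pair by an id\`ele of $\bQ(\sqrt D)$ gives a Galois conjugate point. Invertible ideals are locally principal, so this applies to multiplication by $\fa=n^{-1}LL'$. Hence $\bar x$ is conjugate to
\[
(\fa\overline L,\ \fa\overline{L'})=(L',\ N^{-1}L)=wx.\qedhere
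\]
\end{proof}

\section{The critical subgroup}\label{sec:crit}

If an irreducible polynomial divides $F_{E,h}$ exactly once, then the critical points lying over its roots form a single Galois orbit. Indeed, $h$ maps these points bijectively and $G$-equivariantly onto the roots.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The set $S$ is empty or a single orbit. By Lemma~\ref{lem:odd}, $r_{\an}(E)$ is even. Since $wS=S$, Lemma~\ref{lem:even} shows that $t$ vanishes on $S$.
\end{proof}

In case (2), let $S_0$ be the set of $x\in S$ such that $j(x)$ is not a root of any $H_{D_k}$. Either $F_0$ is one of the $H_{D_k}$ and $S_0$ is empty, or $S_0$ is a single orbit of size $\deg F_0$. We have $wS_0=S_0$ under either of the following conditions.
\begin{itemize}
\item[(a)] $F_0$ is not a class polynomial. For then $S_0$ is the set of non-CM points of $S$.
\item[(b)] $2\deg F_0>\deg F_{E,j}$. For then the orbits $S_0$ and $wS_0$ each contain more than half of $S$.
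\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) when $r_{\an}(E)$ is even and $wS_0=S_0$]
By Lemma~\ref{lem:even} it suffices to show that $wx\in Gx$ for all $x\in S$. This is clear for $x\in S_0$. If $x\notin S_0$, then $wx\notin S_0$, so $j(x)$ and $j(wx)$ are roots of some $H_{D_k}$ and $H_{D_{k'}}$. As in \cite{Chen}, the two points have the same CM field, so $k=k'$. Now apply Lemma~\ref{lem:cm}.
\end{proof}

This is all that Corollary~\ref{cor:main} requires. For the other cases of (2) we quote the vanishing statement in the Gross--Zagier formula \cite{GZ}, in the form valid for all CM points.

\begin{theorem}[Yuan, Zhang and Zhang {\cite[Theorem 1.2]{YZZ}}]\label{thm:gz}
Let $x\in X_0(N)$ be a CM point with CM field $K$. If $L(E/K,s)$ vanishes to order at least $2$ at $s=1$, then the sum of the conjugates of $\varphi(x)$ over $K$ is torsion.
\end{theorem}

To match this with the statement in \cite{YZZ}, write $x=[z]$, embed $K$ in $M_2(\bQ)$ so that $K^\times$ fixes $z$, take the trivial character, and take both test vectors to be $\varphi$. This last choice is allowed because the Hodge class is a rational combination of cusps. The formula then expresses the N\'eron--Tate height of the sum as a multiple of the central derivative of the completed $L$-function.

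\begin{proof}[Proof of Theorem~\ref{thm:main}(2) in the remaining cases]
Each $L(E/K,s)$ is the product of $L(E,s)$ and the entire $L$-function of a quadratic twist. So Theorem~\ref{thm:gz} shows that $t$ vanishes at all CM points, and in particular on $S\setminus S_0$. The zeros and poles of $dj$ lie over $j=0,1728,\infty$, so $t$ vanishes there too. The divisors of $\omega$ and $dj$ are $G$-invariant and linearly equivalent, so Abel's theorem gives
\[
\sum_{x\in S_0}n_x\,t(x)=\sum_x n_x\,t(x)=\sum_x\ord_x(dj)\,t(x)=0 .
\]
Since $t$ is constant on $S_0$, it vanishes there.
\end{proof}

\begin{remark}\label{rem:odd}
When $r_{\an}(E)$ is odd, $[i/\sqrt N]$ is a critical point, as we saw in Lemma~\ref{lem:odd}. The conclusion of Theorem~\ref{thm:main} then asserts that a CM point of discriminant $-4N$ has torsion trace, which is itself a vanishing statement of Gross--Zagier type. This discriminant is not prime to $N$, so the proof in \cite{Chen} also needs a more general formula than that of \cite{GZ}. Note that the last proof above does not use the assumption that the fields $\bQ(\sqrt{D_k})$ are distinct.
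\end{remark}

\begin{remark}\label{rem:poles}
The condition on the poles of $h$ in Definition~\ref{def:poly} is tacit in \cite{Chen}. It is used there to pass from irreducibility to a single orbit, and it holds for every $h$ whose critical polynomial is computed there. Without it, (1) would say only that $\omega$ has a simple zero, since one could choose $h$ to separate the conjugates of that zero and to have poles at all the other critical points.
\end{remark}

\section{Data: rank two elliptic curves}\label{sec:data}

By Cremona's tables \cite{Cremona}, there are eighteen optimal curves of rank two with $N<1000$, and each has analytic rank two. Chen \cite[Table 2]{Chen} factored a critical polynomial for each of them, with the following results.

The polynomial $F_{E,j}$ is irreducible for 433a, 446d, 655a, 681c, 707a, 709a, 817a and 997c. For 664a and 944e, $F_{E,h}$ is irreducible for an $\eta$-product $h$. For the other eight curves, $F_{E,j}=F_0H_D^{s}$ with $F_0$ irreducible, as in Table~\ref{tab}.

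\begin{table}[ht]
\caption{The reducible critical polynomials, from \cite{Chen}}\label{tab}
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$E$ & 389a & 563a & 571b & 643a & 718b & 794a & 916c & 997b\\ \hline\hline
$D$ & $-19$ & $-43$ & $-67$ & $-19$ & $-52$ & $-4$ & $-12$ & $-27$\\ \hline
$s$ & 2 & 2 & 2 & 2 & 2 & 2 & 8 & 2\\ \hline
$\deg F_0$ & 60 & 90 & 90 & 102 & 172 & 192 & 216 & 160\\ \hline
$\deg F_{E,j}$ & 62 & 92 & 92 & 104 & 176 & 194 & 224 & 162\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first ten curves fall under Theorem~\ref{thm:main}(1). The eight curves in Table~\ref{tab} have even analytic rank and satisfy condition (b), so they fall under the first case of Theorem~\ref{thm:main}(2) treated above. Theorem~\ref{thm:gz} is not used.
\end{proof}

\end{document}
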